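\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\pagestyle{plain}

\title{Canonical models with semistable singularities\\
can be asymptotically Chow-unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for canonically polarized varieties, Mumford's local semistability does not imply asymptotic Chow- or Hilbert-semistability. Counterexamples exist with cyclic quotient singularities in every dimension at least $3$, and with Gorenstein canonical singularities in every dimension at least $11$. They violate an inequality between intersection numbers on the singular locus.
\end{abstract}

\section{Introduction}

Let $X$ be a normal complex projective variety of dimension $n$ whose canonical divisor $K_X$ is $\mathbb Q$-Cartier and ample. The letter $\ell$ always denotes a positive integer for which $\ell K_X$ is Cartier. For $\ell\gg1$, the space $V_\ell:=H^0(X,\ell K_X)$ embeds $X$ in $\mathbb P^*(V_\ell)$, and $\operatorname{SL}(V_\ell)$ acts on the Chow point and on the Hilbert points of the image.

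\medskip\noindent
{\em Definition $1.1$}. $X$ is {\it asymptotically Chow-stable\/} (resp.\ {\it asymptotically Chow-unstable\/}) if this Chow point is stable (resp.\ not semistable) for all $\ell\gg1$. The corresponding Hilbert notions are defined by using, for each $\ell\gg1$, the Hilbert points of all sufficiently large degrees.

\medskip
Mabuchi \cite{Ma} proved that asymptotic Chow-stability and asymptotic Hilbert-stability are equivalent. One would like to know which varieties have this property. The classical obstruction is local.

\medskip\noindent
{\em Definition $1.2$} (Mumford \cite{Mu}, \S3). A Noetherian local ring $\mathcal O$ of dimension $d$ is {\it semistable\/} if every proper ideal $I$ of finite colength in $\mathcal O[[t]]$ has multiplicity
\begin{equation}
e(I)\;\le\;(d+1)!\,\operatorname{length}(\mathcal O[[t]]/I).\tag{1.3}
\end{equation}

By \cite{Mu}, Proposition 3.12, the local rings at the closed points of an asymptotically semistable variety are semistable. The basic existence theorems suggest that there is no other obstruction when $K_X$ is ample. Asymptotic Chow-stability holds for Deligne--Mumford stable curves \cite{Mu}, for canonical models of surfaces \cite{Gi}, and for all smooth $X$ \cite{Do}. On the other side, the instability phenomena found by Shepherd-Barron \cite{SB}, Odaka \cite{Od} and Wang--Xu \cite{WX} come from singular points which violate (1.3). The local condition itself has been studied by Shah \cite{Sh} and Ma--Smirnov \cite{MS}.

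We show that the local condition is not sufficient, even for canonical models of smooth varieties of general type, and even if it is imposed at the non-closed points as well.

\medskip\noindent
{\bf Main Theorem.}
{\em Consider the following two properties of $X$.

{\rm (i)} The ring $\mathcal O_{X,x}$ is semistable for every point $x$ of the scheme $X$. If $x$ is closed, the inequality {\rm (1.3)} is strict for every $I$.

{\rm (ii)} $X$ is asymptotically Chow-unstable and asymptotically Hilbert-unstable.

\noindent
{\rm (a)} For every $n\ge3$, there is an $n$-dimensional $X$ with ample $K_X$ and only cyclic quotient singularities which satisfies {\rm (i)} and {\rm (ii)}.
\newline
{\rm (b)} For every $n\ge11$, there is an $n$-dimensional $X$ with ample $K_X$ and only Gorenstein canonical singularities such that $X$ and all its small deformations satisfy {\rm (i)} and {\rm (ii)}.}

\medskip
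All these varieties are K-stable by \cite{Od}. Each variety in (b) is the canonical model of its resolutions. Thus asymptotic GIT misses a non-empty open subset of the moduli space of canonical models, on which Mumford's condition holds everywhere.

The idea of the proof is as follows. Suppose that $X$ is singular along a smooth subvariety $Z$ of dimension $z>0$ and codimension $d$, with multiplicity exactly $(d+1)!$, the largest value that (1.3) allows. Then the leading term in $\ell$ of the Chow weight attached to $Z$ vanishes, and the next term depends on the global geometry of $Z$. If the normal cone of $Z$ is a fixed cone twisted by a line bundle $B$, then $X$ is asymptotically unstable unless
\begin{equation}
\Bigl(K_Z+\frac{2d}{d+2}\,B\Bigr)\cdot(K_X|_Z)^{z-1}\;\le\;\frac nz\,(K_X|_Z)^z.\tag{1.4}
\end{equation}
We exhibit semistable cones of multiplicity $(d+1)!$, one of them Gorenstein and canonical, and place them along a projective space in such a way that (1.4) fails. Testing stability along a subvariety is the method of Mumford \cite{Mu} and Ross--Thomas \cite{RT}. Our proof of local semistability combines the reduction to monomial ideals used in \cite{Mu} with a variant of the triangulation estimates used by Lee--Li--Sturm--Wang \cite{LLSW} for toric surfaces.

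The result falls short of a characterization of asymptotic stability, since we prove no sufficient condition. We also leave open whether (i) and (ii) can hold together for canonical singularities in dimensions $3$ to $10$, or for a smoothable $X$.

Section 2 recalls the numerical criterion and introduces cone bundles. Section 3 proves the theorem, using the expansion (3.2) and Lemma 3.3, which are established in Sections 4 and 5. Deformations are treated in the Appendix.

\section{The numerical criterion and cone bundles}

Let $Z\subsetneq X$ be a subvariety with ideal sheaf $\mathcal I$. On $X\times\mathbb A^1$, with coordinate $t$ on $\mathbb A^1$, put $\mathfrak a:=\mathcal I+(t)$. Define the number $e_\ell$ by
\[
\chi\bigl(\mathcal O(k\ell K_X)\otimes\mathcal O_{X\times\mathbb A^1}/\mathfrak a^k\bigr)
=\frac{e_\ell}{(n+1)!}\,k^{n+1}+O(k^n),\qquad k\to\infty,
\]
and put
\[
\Theta_\ell(X,Z):=\frac{e_\ell/(n+1)!}{\chi(Z,\ell K_X|_Z)}\cdot
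\frac{\chi(X,\ell K_X)}{(\ell K_X)^n/n!}.
\]

\noindent
{\bf Lemma 2.1.} {\em If $\Theta_\ell(X,Z)>1$ for all $\ell\gg1$, then $X$ satisfies {\rm (ii)}.}

\medskip\noindent
{\em Proof}: Take $\ell$ so large that $\ell K_X$ is very ample, $\mathcal I(\ell K_X)$ is globally generated, and $\mathcal I(\ell K_X)$ and $\mathcal O_X(\ell K_X)$ have no higher cohomology. Extend a basis of $H^0(\mathcal I(\ell K_X))$ to a basis $\{s_i\}$ of $V_\ell$. Put $\rho_i=0$ for the vectors of the first basis, and $\rho_i=1$ for the others. Then $\sum\rho_i=\chi(Z,\ell K_X|_Z)$, and the sections $t^{\rho_i}s_i$ generate $\mathfrak a(\ell K_X)$. By \cite{Mu}, Theorem 2.9, semistability of the Chow point requires
\[
e_\ell\;\le\;\frac{(n+1)\,(\ell K_X)^n}{\dim V_\ell}\,\sum_i\rho_i,
\]
that is, $\Theta_\ell\le1$. So the Chow point is unstable. For a fixed one-parameter subgroup of $\operatorname{SL}(V_\ell)$, the weight of the Hilbert point of degree $k\gg1$ is a polynomial in $k$, and its coefficient of $k^{n+1}$ is a positive multiple of the Chow weight (\cite{Mu}, Proposition 2.11; see also \cite{Ma}, \S4). Hence these Hilbert points are unstable too. \qed

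\medskip
Let $\Delta\subset\mathbb R^{d-1}$, $d\ge2$, be the lattice polytope of a smooth polarized toric variety $(V,A)$. Let $\sigma\subset\mathbb R^d$ be the cone over $\Delta\times\{1\}$, and put
\[
S:=\sigma\cap\mathbb Z^d,\qquad R:=\mathbb C[S]=\bigoplus_{i\ge0}R_i,\qquad R_i=H^0(V,A^i).
\]
Assume that $R$ is generated by $R_1$, and that $-K_V\sim_{\mathbb Q}\iota A$ with $\iota>0$. The multiplicity of $R$ at the vertex is $e=(d-1)!\operatorname{vol}\Delta$. For positive integers $z$ and $b$, consider the cone bundle
\[
W^\circ:=\operatorname{Spec}_{\mathbb P^z}\ \bigoplus_{i\ge0}R_i\otimes\mathcal O_{\mathbb P^z}(bi),
\]
and let $Z\cong\mathbb P^z$ be its section of vertices. Write $h$ for the hyperplane class of $\mathbb P^z$ and for its pullbacks.

The complement $W^\circ\setminus Z$ is the $\mathbb C^*$-bundle over $V\times\mathbb P^z$ associated with $A+bh$. Hence the pullback of $A+bh$ to it is trivial, and its canonical class is the pullback of $-\iota A-(z+1)h$. Since $Z$ has codimension $d\ge2$, we obtain
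\begin{equation}
K_{W^\circ}\sim_{\mathbb Q}(\iota b-z-1)\,h.\tag{2.2}
\end{equation}

\noindent
{\bf Lemma 2.3.} {\em If $\iota b>z+1$, there is a normal projective variety $X$ of dimension $d+z$, with $K_X$ ample, which is smooth outside two disjoint copies of $Z$. A neighbourhood of each copy has an \'etale map to $W^\circ$ which sends that copy isomorphically onto $Z$.}

\medskip\noindent
{\em Proof}: Let $\overline W$ be the projective cone over $(V\times\mathbb P^z,A+bh)$. It is smooth away from its vertex $o$. Let $W\subset\overline W\times\mathbb P^z$ be the closure of the graph of the projection $\overline W\setminus\{o\}\to\mathbb P^z$. The morphism $f:W\to\overline W$ is an isomorphism away from $o$. The preimage of the affine cone is $W^\circ$, and $f^{-1}(o)=Z$.

By (2.2), $K_W$ is $\mathbb Q$-Cartier and $f$-ample. Choose a very ample $H$ on $\overline W$ such that $K_W+f^*H$ is ample, and a smooth $D\in|2H|$ with $o\notin D$. Let $\pi:X\to W$ be the double cover associated with $f^*H$ and branched along $f^{-1}(D)$. Then $K_X=\pi^*(K_W+f^*H)$ is ample. The cover is pulled back from a double cover of $\overline W$ which is \'etale over $o$, and the remaining assertions follow. \qed

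\section{Proof of Main Theorem}

We use two cones. Let $P$ be the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. It has area $3$, and it is the anticanonical polytope of the del Pezzo surface $\Sigma$ of degree $6$. Consider the data
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
&\Delta&(V,A)&d&\iota&z&b\\ \hline
\text{(a)}&[0,6]&(\mathbb P^1,\mathcal O(6))&2&1/3&1&9\\
\text{(b)}&[-1,1]^3\times P\times P&((\mathbb P^1)^3\times\Sigma\times\Sigma,\,-K_V)&8&1&3&5
\end{array}\tag{3.1}
\end{equation}
Lattice segments and polygons are normal, and so are their products. Hence $R$ is generated by $R_1$. In case (a), $\operatorname{Spec}R$ is the cyclic quotient singularity $\frac16(1,1)$. In case (b) it is the anticanonical cone over a Fano manifold, so it is Gorenstein and canonical. The volumes of $\Delta$ are $6=2\cdot3$ and $72=8\cdot9$. Thus, in both cases,
\[
\operatorname{vol}\Delta=d(d+1),\qquad e=(d+1)!,\qquad \iota b-z-1=1.
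\]

Let $X$ be given by Lemma 2.3, and let $Z$ now denote one of the two components of its singular locus. Then $K_X|_Z\equiv h$, and
\[
\mathcal I^i/\mathcal I^{i+1}\cong R_i\otimes B^i,\qquad B:=\mathcal O_Z(b).
\]
In Section 4 we deduce from this isomorphism and from $e=(d+1)!$ that, with $\kappa:=K_X|_Z$,
\begin{equation}
\Theta_\ell(X,Z)=1+\frac1{2\ell}\left\{\frac{z\,\bigl(K_Z+\frac{2d}{d+2}B\bigr)\cdot\kappa^{z-1}}{\kappa^z}-n\right\}+O(\ell^{-2}).\tag{3.2}
\end{equation}
Together with Lemma 2.1, this gives the necessary condition (1.4). In Section 5 we prove:

\medskip\noindent
{\bf Lemma 3.3.} {\em Let $S$ be $\{0\}$ or one of the two semigroups given by {\rm (3.1)}. For every field $F$ and every $j\ge0$, the ring $F[[S]][[t_1,\dots,t_j]]$ is semistable. If $j\ge1$, the inequality {\rm (1.3)} is strict for every $I$.}

\medskip\noindent
{\em Proof of {\rm (ii)}}: The expression in braces in (3.2) equals
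\[
1\cdot(-2+9)-3=4\ \text{ in case (a)},\qquad 3\cdot(-4+8)-11=1\ \text{ in case (b)}.
\]
Both numbers are positive, so Lemma 2.1 gives (ii) in dimensions $3$ and $11$ respectively.

For higher dimensions, let $Y$ be a product of $p$ smooth curves of genus $2$, and replace $(X,Z)$ by $(X\times Y,Z\times Y)$. By the K\"unneth formula, $e_\ell/(n+1)!$ and $(\ell K_X)^n/n!$ are both multiplied by $(\ell K_Y)^p/p!$. The two Euler characteristics in $\Theta_\ell$ are both multiplied by $\chi(Y,\ell K_Y)$. So $\Theta_\ell$ does not change, and $X\times Y$ satisfies (ii). Its canonical divisor is ample, and its singularities are of the required kind.

\medskip\noindent
{\em Proof of {\rm (i)}}: Condition (1.3) depends only on the completion of the local ring. Let $x$ be any point of one of the varieties just constructed, with residue field $F$. At a regular point the completion is $F[[t_1,\dots,t_j]]$, where $j$ is the codimension of $x$. Since $W^\circ\to\mathbb P^z$ is Zariski locally trivial, the completion at a singular point is $F[[S]][[t_1,\dots,t_j]]$, where $j$ is the codimension of $x$ in the singular locus. In both cases $j\ge1$ if $x$ is closed. So (i) follows from Lemma 3.3.

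\medskip
The assertion on small deformations in (b) is Proposition 6.1. This completes the proof.

\section{Proof of (3.2)}

Decomposing by powers of $t$, we have
\[
\mathcal O_{X\times\mathbb A^1}/\mathfrak a^k=\bigoplus_{m=0}^{k-1}t^m\,\mathcal O_X/\mathcal I^{k-m}.
\]
Therefore
\[
\chi\bigl(\mathcal O(k\ell K_X)\otimes\mathcal O/\mathfrak a^k\bigr)
=\sum_{i=0}^{k-1}(k-i)\,\dim R_i\cdot\chi(Z,\,k\ell\kappa+iB).
\]
Here $\dim R_i=d(d+1)\,i^{d-1}+O(i^{d-2})$, because $e=(d+1)!$. The last factor is a polynomial in $(k,i)$ whose part of top degree is $(k\ell\kappa+iB)^z/z!$. Divide by $k^{n+1}=k^{d+z+1}$ and let $k\to\infty$. This gives the exact formula
\[
\frac{e_\ell}{(n+1)!}=\int_0^1 d(d+1)(1-s)s^{d-1}\,\frac{(\ell\kappa+sB)^z}{z!}\,ds.
\]
The measure $d(d+1)(1-s)s^{d-1}ds$ on $[0,1]$ has mass $1$ and mean $d/(d+2)$. Hence
\begin{equation}
\frac{e_\ell}{(n+1)!}=\frac{\ell^z\kappa^z}{z!}\left(1+\frac z\ell\cdot\frac d{d+2}\cdot\frac{B\cdot\kappa^{z-1}}{\kappa^z}+O(\ell^{-2})\right).\tag{4.1}
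\end{equation}
The Riemann--Roch theorem on $Z$, and its asymptotic form on the normal variety $X$, give
\begin{align}
\chi(Z,\ell\kappa)&=\frac{\ell^z\kappa^z}{z!}\left(1-\frac z{2\ell}\cdot\frac{K_Z\cdot\kappa^{z-1}}{\kappa^z}+O(\ell^{-2})\right),\tag{4.2}\\
\chi(X,\ell K_X)&=\frac{(\ell K_X)^n}{n!}\left(1-\frac n{2\ell}+O(\ell^{-2})\right).\tag{4.3}
\end{align}
Substituting (4.1)--(4.3) in the definition of $\Theta_\ell$ yields (3.2).

\section{Proof of Lemma 3.3}

Let $C\subset\mathbb R^m$ be a lattice polytope or a rational polyhedral cone, of dimension $m$. A {\it rounding\/} of $C$ is a measurable family $\{\nu_x\}_{x\in C}$ of finitely supported probability measures on $C\cap\mathbb Z^m$ such that $\nu_x$ has barycenter $x$. Its {\it load\/} at a lattice point $u$ is
\[
\lambda(u):=\int_C\nu_x(\{u\})\,dx.
\]
By Jensen's inequality, every nonnegative convex function $\varphi$ on $C$ satisfies
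\begin{equation}
\int_C\varphi\,dx\;\le\;\sum_u\lambda(u)\,\varphi(u).\tag{5.1}
\end{equation}
A product of roundings is a rounding of the product, and the loads multiply.

\medskip\noindent
{\em Step 1: It is enough to find a rounding of $\sigma$ with all loads at most $1$.}

Suppose that such a rounding is given; for $S=\{0\}$ it exists trivially. On $[0,\infty)$, rounding to the two neighbouring integers has load $1/2$ at $0$ and load $1$ elsewhere. So $\sigma':=\sigma\times[0,\infty)^j$ has a rounding with all loads at most $1$, and with $\lambda(0)\le1/2$ if $j\ge1$. Put $S':=S\times\mathbb N^j$ and $m:=\dim\sigma'$.

Let $I\subset F[[S'\times\mathbb N]]$ be a proper ideal of finite colength. Order the monomials by a linear function which is injective on the lattice and positive on $(\sigma'\times[0,\infty))\setminus\{0\}$. Let $J=\operatorname{in}(I)$ be the ideal of lowest terms. Passing to lowest terms preserves colength, and $\operatorname{in}(I^k)\supset J^k$. Hence $J$ has the same colength as $I$, and $e(I)\le e(J)$.

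Let $\Gamma\subset\sigma'\times[0,\infty)$ be the Newton polyhedron of $J$, and put
\[
\varphi(x):=\min\{s\,;\,(x,s)\in\Gamma\},\qquad x\in\sigma'.
\]
This function is convex, nonnegative and compactly supported, and $\varphi(0)>0$. The multiplicity of a monomial ideal is the normalized volume of the complement of its Newton polyhedron, so
\[
e(J)=(m+1)!\int_{\sigma'}\varphi\,dx.
\]
For each $u\in S'$, the monomials $(u,s)$ with $0\le s<\varphi(u)$ lie outside $J$. So the colength of $J$ is at least $\sum_u\varphi(u)$. Now (5.1) gives (1.3). If $j\ge1$ the inequality is strict, since $\lambda(0)<1$ and $\varphi(0)>0$.

\medskip\noindent
{\em Step 2: Reduction to the slices of $\sigma$.}

Write a point of $\sigma$ as $s\,(p,1)$ with $p\in\Delta$ and $s\ge0$. Lebesgue measure is then $s^{d-1}ds\,dp$. For $k\le s<k+1$, send this point to $k\,(p,1)$ with probability $k+1-s$, and to $(k+1)(p,1)$ with probability $s-k$. This preserves barycenters. The origin receives the mass
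\[
\operatorname{vol}\Delta\int_0^1(1-s)s^{d-1}ds=\frac{\operatorname{vol}\Delta}{d(d+1)}=1.
\]
For $k\ge1$, the slice $k\Delta\times\{k\}$ receives $\theta_k$ times its own Lebesgue measure, where
\[
\theta_k=\frac{(k+1)^{d+1}-2k^{d+1}+(k-1)^{d+1}}{d(d+1)\,k^{d-1}}.
\]
It remains to find, for each $k\ge1$, a rounding of $k\Delta$ with all loads at most $1/\theta_k$.

In case (a) we have $d=2$ and $\theta_k=1$, and rounding to the neighbouring integers does this. In case (b) we have $d=8$ and
\begin{equation}
\theta_k=1+\frac7{2k^2}+\frac7{3k^4}+\frac1{4k^6}.\tag{5.2}
\end{equation}

\noindent
{\em Step 3: The slices in case {\rm (b)}.}

On $[-k,k]$, send the point $-k+2ky$, $0\le y\le1$, to $-k+i$ with probability $\binom{2k}{i}y^i(1-y)^{2k-i}$. This is a rounding. By the beta integral, each of its loads equals $2k/(2k+1)$.

On $kP$ we mix two roundings. The lines $x_1\in\mathbb Z$, $x_2\in\mathbb Z$, $x_1-x_2\in\mathbb Z$ cut $kP$ into triangles of area $1/2$. The first rounding uses barycentric coordinates in these triangles, so each triangle contributes $1/6$ to the load of each of its corners. A lattice point lies in at most six triangles, and a vertex of $kP$ lies in exactly two. Hence all loads are at most $1$, and the load at a vertex of $kP$ is $1/3$.

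The second rounding writes each point as a convex combination of the six vertices of $kP$. After averaging over the cyclic group of order $6$ of lattice symmetries of $P$, it has load $3k^2/6=k^2/2$ at each vertex, and load $0$ elsewhere.

Use the first rounding with probability $3k^2/(3k^2+4)$ and the second with probability $4/(3k^2+4)$. The load at a vertex is $(k^2+2k^2)/(3k^2+4)$, so all loads are at most $3k^2/(3k^2+4)$.

The product rounding of $k\Delta=[-k,k]^3\times kP\times kP$ therefore has all loads at most $1/\tau_k$, where
\begin{align*}
\tau_k&=\Bigl(1+\frac1{2k}\Bigr)^3\Bigl(1+\frac4{3k^2}\Bigr)^2
\;\ge\;\Bigl(1+\frac3{2k}\Bigr)\Bigl(1+\frac8{3k^2}\Bigr)\\
&\ge\;1+\frac{25}{6k^2}+\frac4{k^3}.
\end{align*}
Since $25/6>7/2$ and $4>7/3+1/4$, comparison with (5.2) gives $\tau_k\ge\theta_k$ for all $k\ge1$. This proves Lemma 3.3.

\section{Appendix}

We check that the examples in (b) persist under deformation.

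\medskip\noindent
{\bf Proposition 6.1.} {\em Let $\mathcal X\to T$ be a flat projective family over a variety $T$, whose fiber $\mathcal X_0$ over a point $0\in T$ is one of the varieties constructed in case {\rm (b)}. Then all fibers over a neighbourhood of $0$ have ample canonical divisor and Gorenstein canonical singularities, and satisfy {\rm (i)} and {\rm (ii)}.}

\medskip\noindent
{\em Proof}: By Schlessinger \cite{Sc}, the cone over a smooth projectively normal $(V,A)$ of dimension at least $2$ is infinitesimally rigid if
\[
H^1(V,A^k)=H^1(V,T_V\otimes A^k)=0\qquad\text{for all }k\in\mathbb Z.
\]
Our $V$ is a toric Fano sevenfold and $A=-K_V$. The first group vanishes by Kodaira's theorem. For $k\ge0$, the second group is $H^1(\Omega^6_V\otimes A^{k+1})$, which is zero by Bott vanishing on toric varieties. For $k<0$, the bundle $T_V\otimes A^k$ is a direct sum of exterior tensor products over the five factors of $V$. In each summand, four of the five bundles are negative line bundles and have no sections. So $H^1$ vanishes by the K\"unneth formula.

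Thus $\operatorname{Spec}R$ is infinitesimally rigid, and so is its product with an affine space. By Artin approximation, $\mathcal X\to T$ is \'etale locally a product near every point of $\mathcal X_0$. After shrinking $T$, all fibers have the same local models as $\mathcal X_0$. In particular they are Gorenstein and canonical, and satisfy (i). Ampleness of the canonical divisor is an open condition.

The local product structure also shows that the singular loci of the fibers form a smooth family over $T$. After passing to an \'etale neighbourhood of $0$, let $\mathcal Z$ be the connected component of this family which extends the subvariety used in Section 3. The quotients of $\mathcal O_{\mathcal X}$ by the powers of the ideal of $\mathcal Z$ are flat over $T$, and their formation commutes with restriction to the fibers. Hence every Euler characteristic entering the definition of $\Theta_\ell$ is constant in the family. Lemma 2.1 now gives (ii) for each fiber. \qed

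\end{document}
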